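\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
 {\renewcommand\theinnerrestated{#1}\innerrestated}{\endinnerrestated}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\tA}{\widetilde{\mathcal A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[The Schwarzian on long tubes by the area method]{The Schwarzian derivative on long complex projective tubes by the area method}
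\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremaschi and Giovannini determined, up to exponentially small errors, the Schwarzian derivative of a complex projective structure on a long tube and its pairing with the infinitesimal earthquake and grafting along the core. We derive both results from one elementary fact: the area omitted by a univalent function on an annulus is non-negative. The proof is short, needs one hypothesis fewer, and multiplies the exponent of the error on the core by four. We also recover the two applications to renormalized volume.
\end{abstract}

\maketitle

\section{Introduction and results}

A complex projective structure $Z$ on a closed surface of genus at least two has an underlying Riemann surface $X$, uniformized by the upper half-plane $\HH^2$, and a developing map $f\colon\HH^2\to\CP$. The \emph{Schwarzian} of $Z$ is the holomorphic quadratic differential on $X$ given by
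\[S(f)=S_f(z)\,dz^2~,\qquad S_f=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2~.\]
Its size is measured by the norm $\|q\,dz^2\|_\infty=\sup\,(\im z)^2|q(z)|$. When $f$ is univalent, Kraus and Nehari \cite{Kr,Ne} showed that $\|S(f)\|_\infty\le3/2$. No uniform bound is available when $f$ wraps the lift of a short geodesic around an annulus, as happens on the compressible boundary of a hyperbolic $3$-manifold. This is the case studied by Cremaschi and Giovannini in \cite{CG}, and our purpose is to give a simpler proof of their results.

Let $\gamma\subseteq X$ be a simple closed geodesic of length $\ell$, and normalize so that $\widetilde\gamma=i\R_+$ is one of its lifts. The standard collar of $\gamma$ lifts to the sector
\[\tA=\left\{z\in\HH^2:\ \left|\arg z-\tfrac\pi2\right|<\theta\right\}~,\qquad \theta=\theta(\ell)=\arctan\frac1{\sinh(\ell/2)}~.\]

\begin{definition}
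The structure $Z$ has a \emph{long tube} with core $\gamma$ if $\ell\le\varepsilon_0=2\arsinh(1)$ and $f|_{\tA}$ is a covering of an annulus, with deck group generated by $z\mapsto e^\ell z$. The second condition says that $f$ descends to an injective map on the collar.
\end{definition}

In \cite[Definition 4.1]{CG} there is a further requirement, on the images of the maximal round disks of $f$, which we do not need. Throughout we put $m=m(\ell)=2\pi\theta/\ell$. For $\ell\le\varepsilon_0$ this number satisfies (see Subsection \ref{ssc:collars})
\begin{equation}\label{eq:m}
m\ge\frac{\pi^2}{2\ell}>\log16\qquad\text{and}\qquad m\ge\frac{\pi^2}{\ell}-\pi~.
\end{equation}
Each of the four theorems below implies the theorem with the same number in \cite{CG}.

\begin{theorem}\label{Schwarzian}
Suppose that $Z$ has a long tube whose core has length $\ell$, and define $q_\ell$ by
\[S(f)=\frac1{2z^2}\left(1+\frac{4\pi^2}{\ell^2}\right)dz^2+q_\ell(z)\,dz^2~.\]
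On the tubular neighborhood $U=\{|\arg z-\pi/2|\le\theta/2\}$ of $\widetilde\gamma$ we have
\[\|q_\ell\,dz^2\|_\infty\le60\pi^2\,\frac{e^{-m}}{\ell^2}\le60\pi^2\,\frac{e^{-\pi^2/(2\ell)}}{\ell^2}~.\]
\end{theorem}

Since $m>2$, the set $U$ contains the neighborhood $\{|\arg z-\pi/2|<\ell/(2\pi)\}$ used in \cite[Section 4.4]{CG}. A pointwise bound on all of $\tA$ is given in Subsection \ref{ssc:schw}.

\begin{theorem}\label{pairing}
Suppose that $Z$ has a long tube whose core $\gamma$ has length $\ell$, and let $\mu$ and $\nu$ be the infinitesimal earthquake and the infinitesimal grafting along $\gamma$. Then
\[\left|\re\langle S(f),\mu\rangle\right|\le E(\ell)\qquad\text{and}\qquad\left|\re\langle S(f),\nu\rangle+\frac{\pi^2}\ell+\frac\ell4\right|\le E(\ell)~,\]
where
\[E(\ell)=30\pi^2\,\frac{e^{-2m}}\ell\le2\pi^2\,\frac{e^{-\pi^2/(2\ell)}}\ell~.\]
\end{theorem}

This also implies the explicit version in \cite[Section 4.3]{CG}, where the coefficients of $e^{-\pi^2/(2\ell)}/\ell$ are $148\pi^2$ and $127\pi^2$. By \eqref{eq:m} we have in fact $E(\ell)=O(e^{-2\pi^2/\ell}/\ell)$.

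\medskip
\textbf{Consequences for hyperbolic $3$-manifolds.} Let $M_0$ be a convex co-compact hyperbolic $3$-manifold, and let $\gamma$ be a simple closed geodesic of length $\ell_0\le\varepsilon_0$ in its conformal boundary. Assume that $\gamma$ is \emph{compressible}, that is, it bounds a disk in $\overline M_0$. Deforming the conformal boundary deforms the manifold, and the Schwarzian governs the change of the renormalized volume $V_R$.

\begin{theorem}\label{mainVR}
If $M_t$ is obtained from $M_0$ by the earthquake of parameter $t$ along $\gamma$, then
\[|V_R(M_t)-V_R(M_0)|\le E(\ell_0)\,|t|~.\]
\end{theorem}

\begin{theorem}\label{asymptotic}
If $M_s$ is obtained from $M_0$ by the grafting of parameter $s\ge0$ along $\gamma$, and $\ell_s$ is the length of $\gamma$ in its conformal boundary, then
\[V_R(M_s)-V_R(M_0)=-\frac{\pi^3}{\ell_s}+\frac{\pi^3}{\ell_0}+\frac\pi4(\ell_s-\ell_0)+C(s)~.\]
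Here $C(s)\to0$ as $s\to0$, and $|C(s)|$ is bounded in terms of the genus of the component containing $\gamma$. As $s\to\infty$ we have $\ell_s\to0$ and $V_R(M_s)\sim-\pi^3/\ell_s$.
\end{theorem}

The rate of divergence goes back to Schlenker and Witten \cite[Theorem A.15]{SW}, and an earlier bound along earthquakes is \cite[Theorem 1.4]{CGS}. The results of \cite{CG} were later used by Giovannini \cite{Gi} to study an adapted renormalized volume.

\medskip
\textbf{Relation to earlier work.} From \cite{CG} we take the idea of writing $f$ as the developing map of a round tube followed by a univalent map $F$ of a round annulus. There, $S(F)$ is controlled through the conformal factor between two flat metrics. That factor is bounded on the boundary of the tube by means of the Thurston metric and of convex hulls in $\HH^3$. The bound is then carried to the core by Fourier analysis and inserted in a sum of Osgood--Stowe tensors.

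We replace these steps by Lemma \ref{area}, which bounds $S(F)$ directly. The point is to send to infinity the point where the Schwarzian is evaluated, instead of normalizing the two ends of the tube. After this, no information on the boundary values of $F$ is needed.

The technique is classical. It is Gronwall's area method \cite{Gr}, which gives the usual proof of the Kraus--Nehari bound, here applied to two boundary circles at once. For multiply connected domains, Bergman and Schiffer \cite{BS} bounded the Schwarzian of a univalent map in terms of kernel functions; see also \cite{BG}. Lemma \ref{area} is an explicit inequality of the same kind, which we prove from scratch. Our contribution is the observation that it suffices for the theorems of \cite{CG}.

\subsection{Outline of the paper}
Section \ref{Background} fixes coordinates and expresses the two pairings as integrals over the core. Section \ref{sec:toy} computes the main term. Section \ref{sec:main} contains the area lemma and the proofs of Theorems \ref{Schwarzian} and \ref{pairing}. Section \ref{sec:appl} contains the proofs of Theorems \ref{mainVR} and \ref{asymptotic}.

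\section{Notation and background}\label{Background}

\subsection{The Schwarzian derivative}
Post-composition with a M\"obius map does not change the Schwarzian. We also use the identities
\begin{equation}\label{eq:chain}
S_{F\circ g}=(S_F\circ g)\,(g')^2+S_g~,\qquad S_{c\,e^{a\zeta}}=-\frac{a^2}2\quad(a,c\in\C^*)~.
\end{equation}

\subsection{Collars}\label{ssc:collars}
We denote by
\[T(\ell,h)=\{\zeta=x+iy:\ |y|<h\}/\ell\Z\]
the flat cylinder of circumference $\ell$ and height $2h$. Its modulus is $2h/\ell$. The map $z=ie^\zeta$ identifies $T(\ell,\pi/2)$ with the annular cover $\HH^2/\langle z\mapsto e^\ell z\rangle$ of $X$, on which the hyperbolic line element is $|d\zeta|/\cos y$.

By the Collar Lemma \cite[Theorem 4.1.1]{Bu}, for any value of $\ell$ the open neighborhood of $\gamma$ of radius $\arsinh(1/\sinh(\ell/2))$ is an embedded annulus. The distance from $\zeta$ to $\{y=0\}$ is $\arsinh|\tan y|$, so this collar is $T(\ell,\theta)$.

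We have $\theta=\pi/2-\arctan\sinh(\ell/2)$, and $\arctan\circ\sinh$ has derivative $1/\cosh\le1$. Hence, for all $\ell>0$,
\begin{equation}\label{eq:theta}
\frac\pi2-\frac\ell2\le\theta(\ell)<\frac\pi2~.
\end{equation}
If $\ell\le\varepsilon_0$, then also $\theta\ge\pi/4$. These bounds give \eqref{eq:m}, as $\pi^2/(2\varepsilon_0)>2.79>\log16$.

\subsection{Earthquakes and grafting}
A holomorphic quadratic differential $Q\,d\zeta^2$ pairs with a tangent vector to Teichm\"uller space by the integral $\int Q\eta\,dx\,dy$ over the surface, where $\eta\,d\bar\zeta/d\zeta$ is any Beltrami differential representing the vector.

Let $T(\ell,h)$ be conformally embedded in a closed Riemann surface $Y$, and let $\lambda=t+is$ be small. Define $Y_\lambda$ by replacing $T(\ell,h)$ with $\{-h<y<h+s\}/\ell\Z$, attached by the identity near the lower end and by $\zeta\mapsto\zeta+\lambda$ near the upper end. Let $\mu$ and $\nu$ be the derivatives of $Y_\lambda$ at $\lambda=0$ with respect to $t$ and $s$. If the cylinder is the collar of $\gamma$, then $Y_t$ is the \emph{earthquake} and $Y_{is}$, for $s\ge0$, is the \emph{grafting} along $\gamma$, see \cite{McM}. In that case $\mu$ and $\nu$ are the vectors of Theorem \ref{pairing}.

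The next formulas are known, see \cite[Lemma 5.1]{CGS} and \cite[Section 2]{CG}. We include the proof.

\begin{lemma}\label{period}
If a holomorphic quadratic differential $\Phi$ on $Y$ equals $Q(\zeta)\,d\zeta^2$ on $T(\ell,h)$, then
\[\langle\Phi,\mu\rangle=\frac i2\int_0^\ell Q(x)\,dx~,\qquad\langle\Phi,\nu\rangle=-\frac12\int_0^\ell Q(x)\,dx~.\]
\end{lemma}

\begin{proof}
Let $\beta(y)$ be smooth, equal to $0$ near $-h$ and to $1$ near $h$. The marking $Y\to Y_\lambda$ is the map $\zeta\mapsto\zeta+\lambda\beta(y)$, extended by the identity. Its Beltrami coefficient is $\frac i2\lambda\beta'(y)+O(|\lambda|^2)$, so $\mu$ and $\nu$ are represented by $\frac i2\beta'$ and $-\frac12\beta'$. By Cauchy's theorem $\int_0^\ell Q(x+iy)\,dx$ does not depend on $y$, and $\int\beta'\,dy=1$.
\end{proof}

\section{Toy model: round tubes}\label{sec:toy}

The main term comes from the following example, taken from \cite[Section 3]{CG}. For any $\zeta_0$, the map $w(\zeta)=e^{2\pi i(\zeta-\zeta_0)/\ell}$ sends $T(\ell,h)$ biholomorphically onto a round annulus, with $w(\zeta_0)=1$. By \eqref{eq:chain} its Schwarzian is the constant $2\pi^2/\ell^2$.

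Any other injective holomorphic map $G\colon T(\ell,h)\to\CP$ has the form $F\circ w$, with $F$ injective on that annulus. By \eqref{eq:chain} again,
\begin{equation}\label{eq:model}
S_G(\zeta_0)=\frac{2\pi^2}{\ell^2}-\frac{4\pi^2}{\ell^2}\,S_F(1)~.
\end{equation}
So we only have to bound the number $S_F(1)$.

\section{The Schwarzian on long tubes}\label{sec:main}

\subsection{An area lemma}
For $0<r<1$ let $A_r=\{r<|w|<1/r\}$.

\begin{lemma}\label{area}
Every injective holomorphic map $F\colon A_r\to\CP$ satisfies
\[|S_F(1)|\le\frac{12\,r^2}{(1-r^2)^3}~.\]
\end{lemma}

\begin{proof}
After post-composing with a M\"obius map, $F$ has a simple pole of residue $1$ at $w=1$. Being injective, it has no other pole, so
\[F(w)=\frac1{w-1}+H(w)~,\qquad H(w)=\sum_{n\in\Z}b_nw^n\ \text{ holomorphic on }A_r~.\]
From the expansion $1/(F(w)-H(1))=(w-1)-H'(1)(w-1)^3+\cdots$ we read off
\begin{equation}\label{eq:SF}
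S_F(1)=-6H'(1)=-6\sum_n nb_n~.
\end{equation}

Fix $\rho\in(r,1)$. The complement $D$ of $F(\overline A_\rho)$ is a bounded open subset of $\C$. Its boundary is $F(\partial A_\rho)$ with the opposite orientation. Green's formula, with both circles run counterclockwise, gives
\[0\le\operatorname{Area}(D)=\frac1{2i}\int_{|w|=\rho}\overline F\,dF-\frac1{2i}\int_{|w|=1/\rho}\overline F\,dF~.\]
If $F=\sum c_nw^n$ near the circle $|w|=R$, then $\frac1{2i}\int_{|w|=R}\overline F\,dF=\pi\sum n|c_n|^2R^{2n}$. Now $1/(w-1)$ equals $-\sum_{n\ge0}w^n$ on the inner circle and $\sum_{n<0}w^n$ on the outer one. Moving the negative terms to the left, the inequality becomes
\begin{equation}\label{eq:area}
\sum_{n}|n|\,|b_n|^2\rho^{-2|n|}\le\sum_{n}|n|\,|b_n-\sgn n|^2\rho^{2|n|}~.
\end{equation}

Call $B^2$ the left-hand side, which is finite because $\rho>r$, and let
\[\sigma^2=\sum_n|n|\rho^{2|n|}=\frac{2\rho^2}{(1-\rho^2)^2}~.\]
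For $n\neq0$ we have $\rho^{2|n|}\le\rho^4\rho^{-2|n|}$, so \eqref{eq:area} and Minkowski's inequality give $B\le\rho^2B+\sigma$. By \eqref{eq:SF} and the Cauchy--Schwarz inequality,
\[|S_F(1)|\le6B\sigma\le\frac{6\sigma^2}{1-\rho^2}=\frac{12\rho^2}{(1-\rho^2)^3}~.\]
Now let $\rho\to r$.
\end{proof}

\begin{remark}
The power $r^2$ cannot be improved. The map $F(w)=w+r^2/w$ is injective on $A_r$ and has $S_F(1)=-6r^2/(1-r^2)^2$.
\end{remark}

\begin{corollary}\label{cylinder}
Let $G\colon T(\ell,h)\to\CP$ be injective and holomorphic. For $\zeta_0\in T(\ell,h)$ put $d=\frac{2\pi}\ell(h-|\im\zeta_0|)$. Then
\[\left|S_G(\zeta_0)-\frac{2\pi^2}{\ell^2}\right|\le\frac{48\pi^2}{\ell^2}\,\frac{e^{-2d}}{(1-e^{-2d})^3}~.\]
If $d\ge\log4$, the right-hand side is at most $60\pi^2e^{-2d}/\ell^2$.
\end{corollary}

\begin{proof}
The annulus $w(T(\ell,h))$ of Section \ref{sec:toy} contains $A_r$ for $r=e^{-d}$. Combine \eqref{eq:model} with Lemma \ref{area}, and note that $48(16/15)^3<60$.
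\end{proof}

\subsection{Estimates on the Schwarzian}\label{ssc:schw}
We prove the first theorem in the following pointwise form.

\begin{restated}{\ref{Schwarzian}}
Suppose that $Z$ has a long tube whose core has length $\ell$. For $z\in\tA$ put $d=\frac{2\pi}\ell\left(\theta-|\arg z-\frac\pi2|\right)$. Then
\[|z^2q_\ell(z)|\le\frac{48\pi^2}{\ell^2}\,\frac{e^{-2d}}{(1-e^{-2d})^3}~.\]
In particular, $|z^2q_\ell(z)|\le60\pi^2e^{-2m}/\ell^2$ on $\widetilde\gamma$, and $\|q_\ell\,dz^2\|_\infty\le60\pi^2e^{-m}/\ell^2$ on $U$.
\end{restated}

\begin{proof}
By the definition of a long tube, $G(\zeta)=f(ie^\zeta)$ is well defined and injective on $T(\ell,\theta)$. With $z=ie^\zeta$, equation \eqref{eq:chain} gives $S_G(\zeta)=z^2S_f(z)-\frac12$, that is,
\[z^2q_\ell(z)=S_G(\zeta)-\frac{2\pi^2}{\ell^2}~.\]
The first bound is thus Corollary \ref{cylinder}. The other two follow from its last sentence, because $d=m$ on $\widetilde\gamma$, $d\ge m/2>\log4$ on $U$, and $\im z\le|z|$.
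\end{proof}

\subsection{Estimates along earthquakes and grafting}
The two pairings are handled together, by bounding a single complex number.

\begin{restated}{\ref{pairing}}
Suppose that $Z$ has a long tube whose core has length $\ell$. There is $\delta\in\C$ with $|\delta|\le E(\ell)$ such that
\[\langle S(f),\mu\rangle=i\left(\frac{\pi^2}\ell+\frac\ell4+\delta\right)~,\qquad\langle S(f),\nu\rangle=-\left(\frac{\pi^2}\ell+\frac\ell4+\delta\right)~.\]
\end{restated}

\begin{proof}
Since $dz=z\,d\zeta$, on the collar we have $S(f)=\left(\frac{2\pi^2}{\ell^2}+\frac12+z^2q_\ell(z)\right)d\zeta^2$. Lemma \ref{period} gives both formulas, with $\delta=\frac12\int_0^\ell z^2q_\ell(z)\,dx$ and $z=ie^x$. The bound on $\widetilde\gamma$ just proved gives $|\delta|\le30\pi^2e^{-2m}/\ell=E(\ell)$.
\end{proof}

Taking real parts yields the statement in the introduction. The upper bound for $E(\ell)$ given there holds because $e^{-2m}\le e^{-\pi^2/(2\ell)}/16$, by \eqref{eq:m}.

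\section{Applications to the renormalized volume}\label{sec:appl}

Let $M=\HH^3/\Gamma$ be convex co-compact, with domain of discontinuity $\Omega$ and conformal boundary $\partial_\infty M=\Omega/\Gamma$. Each component of $\partial_\infty M$ has a projective structure, whose developing map $f\colon\HH^2\to\Omega$ is a lift of its uniformization. The one property of $V_R$ that we use is its variational formula \cite[Section 8]{KS}, \cite[Corollary 3.11]{Sch}: it is a smooth function on the Teichm\"uller space of the boundary, and, normalized as in \cite{CG},
\begin{equation}\label{eq:dVR}
dV_R=\re\langle S(f),\cdot\,\rangle~.
\end{equation}

\begin{lemma}\label{lift}
Let $T\subseteq\partial_\infty M$ be an embedded annulus with compressible core, and let $u\colon\widetilde T\to\HH^2$ be a lift of the inclusion to the universal covers. Then $f\circ u$ descends to an injective map on $T$.
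\end{lemma}

\begin{proof}
The covering $\Omega\to\partial_\infty M$ is a restriction of the universal covering of $\overline M$, and $\pi_1(T)$ has trivial image in $\pi_1(\overline M)$. Hence $f\circ u$ descends to a lift $T\to\Omega$ of the inclusion. A lift of an injective map is injective.
\end{proof}

\subsection{Earthquakes along a short compressible curve}

\begin{proof}[Proof of Theorem \ref{mainVR}]
Along the earthquake path the length of $\gamma$ stays equal to $\ell_0$, and the velocity is always the infinitesimal earthquake along $\gamma$. By Lemma \ref{lift}, $\gamma$ is the core of a long tube at all times. Theorem \ref{pairing} and \eqref{eq:dVR} then give $|\frac d{dt}V_R(M_t)|\le E(\ell_0)$.
\end{proof}

\subsection{Pinching a compressible curve}
Grafting is not a flow, so we cannot simply integrate Theorem \ref{pairing}. We apply Corollary \ref{cylinder} to the grafted cylinder instead.

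Let $X_s$ be the component of $\partial_\infty M_s$ containing $\gamma$, and let $\chi$ be its Euler characteristic. Put $\theta_0=\theta(\ell_0)$, $m_0=m(\ell_0)$ and $h_s=\theta_0+s/2$. The two halves of the collar of $X_0$ and the inserted cylinder form a conformally embedded cylinder
\[T_s=T(\ell_0,h_s)\subseteq X_s~.\]
Increasing $s$ only makes $T_s$ taller. Thus the velocity of the path at $X_s$ is the vector $\nu$ of Lemma \ref{period} for the cylinder $T_s$.

We show that both $V_R(M_s)$ and $1/\ell_s$ are affine functions of $s$, up to bounded errors.

\begin{lemma}\label{volume}
For all $s\ge0$,
\[\left|V_R(M_s)-V_R(M_0)+\frac{\pi^2s}{\ell_0}\right|\le15\pi e^{-2m_0}+8\ell_0~.\]
\end{lemma}

\begin{proof}
Let $f_s$ be the developing map of $X_s$, and let $u\colon\{|\im\zeta|<h_s\}\to\HH^2$ lift the inclusion of $T_s$. By \eqref{eq:chain}, on $T_s$ we have $S(f_s)=(S_{f_s\circ u}-S_u)\,d\zeta^2$. For real $x$, Lemma \ref{lift} and Corollary \ref{cylinder} with $d=m_0+\pi s/\ell_0$ give
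\[\left|S_{f_s\circ u}(x)-\frac{2\pi^2}{\ell_0^2}\right|\le\frac{60\pi^2}{\ell_0^2}\,e^{-2m_0-2\pi s/\ell_0}~.\]
The map $u$ is injective, since $T_s$ is embedded and $\pi_1$-injective in $X_s$. The Kraus--Nehari bound \cite{Kr,Ne} says that a univalent map of a disk of radius $h$ has Schwarzian of absolute value at most $6/h^2$ at the center. Hence $|S_u(x)|\le6/h_s^2$. By \eqref{eq:dVR} and Lemma \ref{period},
\[\left|\frac d{ds}V_R(M_s)+\frac{\pi^2}{\ell_0}\right|\le\frac{30\pi^2}{\ell_0}\,e^{-2m_0-2\pi s/\ell_0}+\frac{3\ell_0}{(\theta_0+s/2)^2}~.\]
The integral of the right-hand side over $[0,\infty)$ is $15\pi e^{-2m_0}+6\ell_0/\theta_0$, and $\theta_0\ge\pi/4$.
\end{proof}

The second estimate is a standard comparison of moduli; see \cite{DK} for related bounds on $\ell_s$. We use two facts from \cite[Chapter 4]{Ah}. An essential sub-annulus has modulus at most that of the ambient annulus. If every core loop of an annulus has length at least $L$ in some conformal metric, then the modulus is at most the area divided by $L^2$.

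\begin{lemma}\label{length}
For all $s\ge0$ we have $\ell_s\le\pi\ell_0/(2h_s)\le2\ell_0$, and
\[\left|\frac\pi{\ell_s}-\frac{\pi+s}{\ell_0}\right|\le1+\frac\pi2|\chi|~.\]
\end{lemma}

\begin{proof}
The cylinder $T_s$ lifts to the annular cover of $X_s$, which has modulus $\pi/\ell_s$. So $2h_s/\ell_0\le\pi/\ell_s$, which proves the first claim.

For the reverse inequality, let $g_0$ be the hyperbolic line element of $X_0$. Let $g$ be equal to $|d\zeta|$ on the collar and to $(\cos\theta_0)g_0$ elsewhere. Then $g\ge(\cos\theta_0)g_0$ on all of $X_0$. The lift of $g$ to the annular cover is therefore at least $|d\zeta|$ where $|y|\ge\theta_0$, and it equals $|d\zeta|$ where $|y|<\theta_0$. Hence every loop homotopic to $\gamma$ has $g$-length at least $\ell_0$.

Extend $g$ to $X_s$ by $|d\zeta|$ on the inserted cylinder. Collapsing that cylinder does not increase lengths, so the same lower bound holds in $X_s$. The $g$-area of $X_s$ is at most $2h_s\ell_0+2\pi|\chi|\cos^2\theta_0$, and $\cos\theta_0\le\ell_0/2$ by \eqref{eq:theta}. Applying the length--area inequality to the hyperbolic collar of $\gamma$ in $X_s$, and using \eqref{eq:theta} again, we get
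\[\frac\pi{\ell_s}-1\le\frac{2\theta(\ell_s)}{\ell_s}\le\frac{2h_s}{\ell_0}+\frac\pi2|\chi|~.\]
Finally, $0\le(\pi+s)/\ell_0-2h_s/\ell_0\le1$ by \eqref{eq:theta}, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
The formula in the statement defines $C(s)$, and we can rearrange it as
\[C(s)=\left(V_R(M_s)-V_R(M_0)+\frac{\pi^2s}{\ell_0}\right)+\pi^2\left(\frac\pi{\ell_s}-\frac{\pi+s}{\ell_0}\right)-\frac\pi4(\ell_s-\ell_0)~.\]
Since $\ell_0\le\varepsilon_0$, Lemmas \ref{volume} and \ref{length} bound the three terms by constants depending only on $\chi$. The function $C$ is continuous and $C(0)=0$. Lastly, $\ell_s\le\pi\ell_0/(2h_s)\to0$ as $s\to\infty$, so $V_R(M_s)\sim-\pi^3/\ell_s$.
\end{proof}

\begin{remark}
An exponential decay rate for $C'(s)$ is also discussed in \cite[Section 5]{CG}. It is not part of the statement of \cite[Theorem 1.4]{CG}, and we neither use nor claim it.
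\end{remark}

\begin{thebibliography}{McM98}

\bibitem[Ahl73]{Ah}
L.~V. Ahlfors.
\newblock {\em Conformal Invariants: Topics in Geometric Function Theory}.
\newblock McGraw-Hill, New York, 1973.

\bibitem[BG80]{BG}
A.~F. Beardon and F.~W. Gehring.
\newblock Schwarzian derivatives, the Poincar\'e metric and the kernel function.
\newblock {\em Comment. Math. Helv.}, 55:50--64, 1980.

\bibitem[BS51]{BS}
S. Bergman and M. Schiffer.
\newblock Kernel functions and conformal mapping.
\newblock {\em Compositio Math.}, 8:205--249, 1951.

\bibitem[Bus10]{Bu}
P. Buser.
\newblock {\em Geometry and Spectra of Compact Riemann Surfaces}.
\newblock Birkh\"auser, Boston, 2010. Reprint of the 1992 edition.

\bibitem[CG25]{CG}
T. Cremaschi and V. Giovannini.
\newblock Behaviour of the Schwarzian derivative on long complex projective tubes.
\newblock arXiv:2502.10071, 2025.

\bibitem[CGS25]{CGS}
T. Cremaschi, V. Giovannini, and J.-M. Schlenker.
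\newblock Filling Riemann surfaces by hyperbolic Schottky manifolds of negative volume.
\newblock {\em J. Geom. Phys.}, 217:105628, 2025.

\bibitem[DK07]{DK}
R. D\'iaz and I. Kim.
\newblock Asymptotic behavior of grafting rays.
\newblock Preprint, 2007.

\bibitem[Gio25]{Gi}
V. Giovannini.
\newblock Adapted renormalized volume for hyperbolic 3-manifolds with compressible boundary.
\newblock arXiv:2507.19291, 2025.

\bibitem[Gro14]{Gr}
T.~H. Gronwall.
\newblock Some remarks on conformal representation.
\newblock {\em Ann. of Math.}, 16:72--76, 1914--15.

\bibitem[Kra32]{Kr}
W. Kraus.
\newblock \"Uber den Zusammenhang einiger Charakteristiken eines einfach zusammenh\"angenden Bereiches mit der Kreisabbildung.
\newblock {\em Mitt. Math. Sem. Giessen}, 21:1--28, 1932.

\bibitem[KS08]{KS}
K. Krasnov and J.-M. Schlenker.
\newblock On the renormalized volume of hyperbolic 3-manifolds.
\newblock {\em Comm. Math. Phys.}, 279:637--668, 2008.

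\bibitem[McM98]{McM}
C.~T. McMullen.
\newblock Complex earthquakes and Teichm\"uller theory.
\newblock {\em J. Amer. Math. Soc.}, 11:283--320, 1998.

\bibitem[Neh49]{Ne}
Z. Nehari.
\newblock The Schwarzian derivative and schlicht functions.
\newblock {\em Bull. Amer. Math. Soc.}, 55:545--551, 1949.

\bibitem[Sch13]{Sch}
J.-M. Schlenker.
\newblock The renormalized volume and the volume of the convex core of quasifuchsian manifolds.
\newblock {\em Math. Res. Lett.}, 20(4):773--786, 2013. Corrected version: arXiv:1109.6663v4.

\bibitem[SW22]{SW}
J.-M. Schlenker and E. Witten.
\newblock No ensemble averaging below the black hole threshold.
\newblock {\em J. High Energy Phys.}, 2022(7), Paper No. 143.

\end{thebibliography}

\end{document}
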